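# Convex hulls of surfaces in n-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The algebraic boundary of the convex hull of a real surface is built from the projective duals of its Severi varieties. We compute the degrees of these duals in ambient spaces of any dimension. On Del Pezzo surfaces, including the plane, local Gromov–Witten invariants determine all polar degrees of the Severi varieties. This holds in genus at most three for every class, and in every genus under a divisibility condition. As an application, the algebraic boundary of the moment cone of ternary sextics has two components, of degrees 10 and 720. We also give a universal formula for general projections of arbitrary surfaces, and a closed formula for K3 surfaces of every genus.

## 1. Introduction

The boundary of the convex hull of a compact real variety $X\subset\mathbb R^n$ lies on a smallest algebraic hypersurface, the algebraic boundary. Ranestad and Sturmfels [RS] located its components among the projective duals of the varieties $X^{[k]}$ of $k$-tangent hyperplanes. For a surface these are Severi varieties, whose degrees are known in great generality [CH, KST].

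The convex hull asks for the degree of the *dual* of a Severi variety. That number depends on the singularities of the Severi variety in every codimension. Meroni, Ranestad and Sinn [MRS] studied it for surfaces in $\mathbb P^4$, one family at a time, and the sextic K3 surface remained open. For sufficiently ample embeddings two extreme cases are understood. If $k=n$, one counts nodal curves [KST]. If $3k=n$, the dual is a secant variety and Lehn's formula applies [MOP]. We treat the whole range between them.

Our main result is Theorem 2.4. From stable maps to a Del Pezzo surface we build a cycle in the cotangent bundle of a linear system, and we show that it is a sum of conormal varieties of Severi varieties. This accounts for the nonreduced curves, which cannot be avoided in a complete linear system. For plane curves of degree $d$ we obtain all polar degrees of all irreducible Severi varieties when $d\le 11$, or $d$ is a prime or twice a prime. For the other $d$ we obtain all of them only in genus at most three; Remark 2.5 explains the obstacle. The case $d=6$ gives the algebraic boundary of the moment cone of ternary sextics, see Theorem 2.7.

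For general projections of an arbitrary surface, Theorem 3.2 gives one multiplicative series containing all the degrees. Theorem 3.4 shows that all candidate hypersurfaces with $k<n$ can bound the same convex hull. For K3 surfaces the answer has a closed form, see Theorem 4.1 and Table 1.

Section 2 uses the local invariants and the notion of rigidity of Bryan and Pandharipande [BP1, BP2]. Kool and Thomas [KT] earlier related the degrees of Severi varieties to invariants of the canonical bundle. Sections 3 and 4 rest on the description of Severi strata by Hilbert schemes, due to Shende [Sh] and Migliorini–Shende [MS], and on a formula of Maulik, Pandharipande and Thomas [MPT].

### 1.1 Setting

Let $S$ be a smooth complex projective surface with canonical bundle $K$. Let $L$ be a line bundle and $W\subset H^0(S,L)$ a subspace of dimension $n+1$. We write $\mathbb P$ for the linear system of $W$ and $H$ for its hyperplane class. If $W$ has no base points, $X\subset\mathbb P^*$ is the image of $S$. The variety $X^{[k]}\subset\mathbb P$ is the closure of the set of curves that are singular at $k$ linearly independent points.

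| genus | $k=1$ | $k=2$ | $k=3$ | $k=4$ | $k=5$ | $k=6$ |
|---|---|---|---|---|---|---|
| 3 | 4 | 160 | 3200 | | | |
| 4 | – | 141 | 2370 | 25650 | | |
| 5 | – | 36 | 2592 | 25440 | 176256 | |
| 6 | – | 12 | 1240 | 33284 | 219980 | 1073720 |

**Table 1.** The degree of $(X^{[k]})^*$ for a very general K3 surface. A dash means that the dual is not a hypersurface.

**Polar degrees.** Let $V\subset\mathbb P$ have pure dimension $m$. Let $\operatorname{Con}(V)\subset T^*\mathbb P$ be the closure of the conormal bundle of its smooth locus. On the Nash blow up $\widehat V$, with Nash tangent bundle $\widehat T$, set
$$\mu_i(V)=\int_{\widehat V}c_{m-i}(\widehat T^\vee)\,H^i .$$
By [Pi], the polar degrees of $V$ are
$$\delta_j(V)=\sum_{i\ge j}\binom{i+1}{j+1}\mu_i(V).\tag{1.1}$$
Here $\delta_m=\deg V$, and $\delta_0$ is the total degree of the hypersurface components of $V^*$. If $V$ is irreducible and $V^*$ has codimension $j+1$, then the first nonzero polar degree is $\delta_j=\deg V^*$.

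Let $\operatorname{Eu}_V$ be the local Euler obstruction and $c_*$ the Chern class transformation of MacPherson [Mac]. Then $\int H^i c_*(\operatorname{Eu}_V)=(-1)^{m-i}\mu_i(V)$, and hence
$$\delta_0(V)=(-1)^m\int\frac{c_*(\operatorname{Eu}_V)}{(1+H)^2}.\tag{1.2}$$

**Supporting hyperplanes.** For a reduced curve $D\in\mathbb P$, the *adjoints* of $D$ are the sections in $W$ that lie in its conductor ideal. Let $\Lambda_D\subset T_D^*\mathbb P$ be their annihilator. We view $\mathbb P(\Lambda_D)$ as a linear subspace of $\mathbb P^*$.

In the real picture, $S$, $L$ and $W$ are real, $S(\mathbb R)$ is nonempty, and some real $F_0\in W$ has no real zero. We write $\operatorname{conv}X$ for the convex hull of the image of $S(\mathbb R)$ in the chart $F_0\neq0$. Its algebraic boundary $\partial_a(\operatorname{conv}X)$ has pure dimension $n-1$ [Sin].

**Proposition 1.1.** *Let $D\in\mathbb P$ be a reduced curve cut out by a supporting hyperplane of $\operatorname{conv}X$.*

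*(a) The face supported by $D$ lies in $\mathbb P(\Lambda_D)$.*

*(b) Suppose that $D$ is $k$-nodal, and that its nodes are real and impose independent conditions on $W$. Let $V$ be the closure of the component of the $k$-nodal locus through $D$. Then $V^*\subset\partial_a(\operatorname{conv}X)$.*

*Proof.* Choose an equation $F$ of $D$ with $F/F_0\ge0$ on $S(\mathbb R)$. Its real zeros are singular points of $D$, so every adjoint vanishes there. This gives (a).

In (b), $V$ is smooth at $D$ and its conormal space is spanned by the nodes. The nodes are nondegenerate minima of $F/F_0$, so the real points of $V$ near $D$ are again supporting hyperplanes. The simplices spanned by their nodes lie in the boundary, and they sweep out a Zariski dense subset of $V^*$. ∎

## 2. Del Pezzo and Veronese

In this section $-K$ is very ample, so $S$ is a Del Pezzo surface of degree at least three. We take a complete linear system $\mathbb P=|\beta|$. The case $S=\mathbb P^2$ gives the Veronese surfaces. Pullbacks of $K$ to curves are again denoted by $K$.

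Let $V_{\beta,h}$ be the closure of the set of integral curves of geometric genus $h$ in $|\beta|$. We recall three standard facts, see [CH, DS]:

- Every component of $V_{\beta,h}$ has dimension $-K.\beta+h-1$.
- The normalization $\widetilde C\to S$ of its general member is an immersion, with normal bundle $N=\omega_{\widetilde C}\otimes K^{-1}$.
- The tangent space there is $H^0(N)$, the space of adjoints modulo the equation of the curve.

### 2.1 The complex picture

#### 2.1.1 A virtual conormal cycle

Let $M=\overline M_g(S,\beta)$ be the stack of stable maps with connected domain. It has a universal curve $\pi$ and a universal map $f$. Its virtual dimension is $r=-K.\beta+g-1$. Since $H^0(\Sigma,K)=0$ for every stable map $\Sigma\to S$ in $M$, the sheaf $R=R^1\pi_*f^*K$ is a vector bundle of rank $r$.

The divisor of the perfect complex $Rf_*\mathcal O$, in the sense of [KM], defines a morphism $\kappa:M\to\mathbb P$. It sends a map to its image cycle. Put
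$$N_{g,\beta}(i)=\int_{[M]^{\rm vir}}c_{r-i}(R)\,\kappa^*H^i .$$
As $\kappa^*H=\pi_*f^*[\mathrm{pt}]$, this is the Gromov–Witten invariant of the total space of $K$ with $i$ point insertions, taken equivariantly for the scaling of the fibers. For toric $S$ it is computed by localization [GP].

The universal map factors through the pullback of the universal divisor. It suffices to check this over an Artinian base. Away from finitely many points of $S$, the sheaf $f_*\mathcal O$ has a two-term resolution, whose determinant annihilates it. Hence the equation of the divisor vanishes generically along each noncontracted component. If its pullback were nonzero, then its leading term in a composition series of the base ring would be a nonzero section on the closed fiber. That section vanishes on the noncontracted components and is constant on the contracted ones. So it is zero, a contradiction.

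Serre duality on a divisor $D\in\mathbb P$ gives
$$T_D^*\mathbb P=H^0(\mathcal O_D(D))^*=H^1(D,K).$$
Thus *a covector $\xi$ at $D$ is a $K$-torsor over the scheme $D$*. The same identification holds in families. So $(f,\xi)\mapsto f^*\xi$ is a section of $R$ on $M\times_{\mathbb P}T^*\mathbb P$. Let $Z$ be its zero locus. The localized Euler class gives a class $[Z]^{\rm vir}$ of dimension $n$. Let $\Gamma_g$ be its pushforward to the image of $Z$ in $T^*\mathbb P$.

#### 2.1.2 The irreducible components

If $\beta=k\gamma$, then $C\mapsto kC$ embeds $|\gamma|$ in $|\beta|$. We write $kV$ for the image of $V\subset|\gamma|$. It satisfies $\mu_i(kV)=k^i\mu_i(V)$.

**Proposition 2.1.** *The image of $Z$ has dimension at most $n$. The cycle $\Gamma_g$ is a linear combination of the varieties $\operatorname{Con}(kV)$, where $k\gamma=\beta$ and $V$ is a component of some $V_{\gamma,h}$. Over a general point $(kC,\xi)$ of $\operatorname{Con}(kV)$, the points of $Z$ are exactly the stable maps that factor through $\widetilde C$.*

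*Proof.* We use repeatedly that $H^1(D,K)\to H^1(Y,K)$ is onto when $Y\to D$ is a finite map of curves that is generically a closed immersion.

Write $D=\sum m_iC_i$, and let $\widetilde D$ be the disjoint union of the normalizations $\widetilde C_i$, of genera $h_i$. Define
$$\Lambda_D=\ker\big(H^1(D,K)\to H^1(\widetilde D,K)\big).$$
By duality this agrees with the earlier definition when $D$ is reduced. Its codimension is $\sum(-K.C_i+h_i-1)$. This is also the dimension of the family of divisors with the same multiplicities, classes and genera. Therefore $\bigcup_D\Lambda_D$ is a finite union of pieces of dimension $n$.

Suppose that $f:\Sigma\to D$ satisfies $f^*\xi=0$. Each $\widetilde C_i$ is covered by the normalization of a component of $\Sigma$. Taking traces gives $\xi\in\Lambda_D$. This proves the dimension bound.

Suppose in addition that $f$ does not lift to $\widetilde D$. Then two noncontracted branches of $\Sigma$ are joined by a node, or by a connected contracted curve, and map to distinct points $p,q\in\widetilde D$. The torsor $\xi$ has a section over $\widetilde D$ and a section over $\Sigma$. The two agree on the normalized noncontracted components, because $K$ has negative degree there. The second is constant along contracted curves. So the first has the same value at $p$ and $q$.

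Hence $\xi$ vanishes on the curve $Y$ obtained by gluing $p$ to $q$. Since $h^1(Y,K)=h^1(\widetilde D,K)+1$, this confines $\xi$ to a hyperplane of $\Lambda_D$. There are only finitely many possible pairs $p,q$.

For general $\xi\in\Lambda_D$, every map in $Z$ over $(D,\xi)$ therefore lifts to $\widetilde D$. As $\Sigma$ is connected, this forces $D=kC$ with $C$ integral. Conversely, every map through $\widetilde C$ kills $\Lambda_D$.

Finally, let $C=\{F=0\}$ be general in $V$. The dual of $H^1(kC,K)\to H^1(\widetilde C,K)$ is multiplication of adjoints by $F^{k-1}$. Up to the factor $k$, this is the differential of $V\to kV$. So $\Lambda_{kC}$ is the conormal space of $kV$. ∎

#### 2.1.3 The multiplicities

Fix a general $C\in V$, with $\widetilde C$ of genus $h$. A class
$$\epsilon\in H^1(\widetilde C,N^{-1}\otimes K)=H^0(\widetilde C,N^2)^*$$
defines an extension $0\to K\to\mathcal N\to N\to0$ of degree $2h-2$. Following [BP1], call $\mathcal N$ *$k$-rigid* if $H^0(\phi^*\mathcal N)=0$ for every stable map $\phi:\Sigma\to\widetilde C$ of degree $k$.

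The local invariants of a curve form the series
$$C_{k,h}(u)=\sum_g u^{2g-2}\int_{[\overline M_g(\widetilde C,k)]^{\rm vir}}c(-R\pi_*\phi^*\mathcal N).$$
They depend only on $k$ and $h$, and they are all computed in [BP2]. With $s=\sin(u/2)$, the ones we need are [Pa, FP, BP2]
$$C_{1,h}=(2s)^{2h-2},\qquad C_{k,0}=\frac1k\Big(2\sin\frac{ku}2\Big)^{-2},\qquad C_{k,1}=\sum_{a\mid k}\frac1a,$$
$$C_{2,h}=(2s)^{4h-4}\Big((4-4s)^{h-1}+(4+4s)^{h-1}-\tfrac12\Big).$$

**Proposition 2.2.** *If $\mathcal N$ is $k$-rigid for general $\epsilon$, then the multiplicity of $\operatorname{Con}(kV)$ in $\Gamma_g$ is the coefficient of $u^{2g-2}$ in $C_{k,h}$.*

*Proof.* We cut $\Gamma_g$ with a transversal slice.

**(A): the slice.** Put $D=kC$. Let $\widetilde C'$ be the first order neighborhood of the immersed curve $\widetilde C$. The ideal of $\widetilde C$ in $\widetilde C'$ is $N^{-1}$. Choose a general $\eta\in H^1(2D,K)$ that vanishes on $\widetilde C$. Since the restriction maps are onto, $\xi=\eta|_D$ is general in $\Lambda_D$, and $\epsilon=\eta|_{\widetilde C'}$ is general in $H^1(N^{-1}\otimes K)$.

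Every first order deformation of $D$ is a subscheme of $2D$. So $\eta$ defines the $1$-jet at $D$ of a section of $T^*\mathbb P$. Extend this jet to a section $\sigma$ on a neighborhood of $D$. The preimage in $Z$ of the graph of $\sigma$ is the locally closed substack
$$Z_\sigma=\{f\in M:\ f^*\sigma(\kappa(f))=0\}.$$
It contains the closed substack $M_0=\overline M_g(\widetilde C,k)$. By Proposition 2.1 it has no other points over $D$.

**(B): $M_0$ is open in $Z_\sigma$.** Let $f_A$ be a point of $Z_\sigma$ over an Artinian local ring $A$. Assume that it lies in $M_0$ modulo an ideal $\mathfrak a$ of length one, and let $\phi:\Sigma\to\widetilde C$ be its closed fiber. By induction on the length of $A$, it suffices to show that $f_A$ lies in $M_0$.

The map $f_A$ lifts to $\widetilde C'$. It sends the ideal $N^{-1}$ into $\mathfrak a\otimes\mathcal O_\Sigma\cong\mathcal O_\Sigma$, by a section $v\in H^0(\phi^*N)$. The divisor $\kappa(f_A)$ lies in the first order neighborhood of $D$, where $\sigma$ is given by $\eta$. Hence
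$$0=f_A^*\eta=v\cdot\phi^*\epsilon\quad\text{in }\ \mathfrak a\otimes H^1(\Sigma,K).$$
So $v$ lifts to $H^0(\phi^*\mathcal N)=0$. Thus $v=0$, and $f_A$ lies in $M_0$.

The same computation applies to first order deformations of $\widetilde C$ itself. Since $H^0(\mathcal N)=0$, it shows that the graph of $\sigma$ meets $\operatorname{Con}(kV)$ transversally at $(D,\xi)$. The multiplicity is therefore the degree of the localized Euler class on $M_0$.

**(C): the Euler class.** This class is the virtual class of an obstruction theory with virtual tangent bundle $T_M^{\rm vir}-R$, see [Man]. To construct such a theory one may first pull back to an affine bundle with affine coarse space. There higher coherent cohomology vanishes, and the pullback is injective on Chow groups.

In the $K$-theory of $M_0$ we have
$$T_M^{\rm vir}-R=T_{M_0}^{\rm vir}+R\pi_*\phi^*N+R\pi_*\phi^*K=T_{M_0}^{\rm vir}-R^1\pi_*\phi^*\mathcal N.$$
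By rigidity the last term is a vector bundle. By Siebert's formula [Sie], a virtual class depends only on the stack and on the $K$-class of its virtual tangent bundle. So our class is $c_{\rm top}(R^1\pi_*\phi^*\mathcal N)\cap[M_0]^{\rm vir}$, as claimed. ∎

Bryan and Pandharipande prove $2$-rigidity for a general stable bundle [BP1]. We need rigidity within our family of extensions.

**Proposition 2.3.** *If $k\le2$ or $h\le1$, then $\mathcal N$ is $k$-rigid for general $\epsilon$.*

*Proof.* Let $T$ be a line bundle of degree zero. The connecting map $H^0(N\otimes T)\to H^1(K\otimes T)$ is the pairing
$$H^0(N\otimes T)\times H^0(N\otimes T^{-1})\to\mathbb C,\qquad (v,v')\mapsto\epsilon(vv').$$
The two spaces have the same dimension. The pairing is nondegenerate when $\epsilon$ is a sum of evaluations at that many general points. So for general $\epsilon$,
$$H^0(\mathcal N\otimes T)=0\quad\text{whenever }T^k\cong\mathcal O.\tag{2.1}$$
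This settles $k=1$. It also settles $h=0$, where it forces $\mathcal N\cong\mathcal O(-1)^2$.

Let $h=1$. By (2.1), $\mathcal N$ is semistable, so it is an extension of $T^{-1}$ by a line bundle $T$ of degree zero. Again by (2.1), $T^k$ is nontrivial. A nonzero section of $\phi^*T^{\pm1}$ would vanish nowhere, and its norm would trivialize $T^k$. So there is no such section.

Let $k=2$. Then $\phi_*\mathcal O_\Sigma=\mathcal O\oplus B^{-1}$, and $B^2$ is effective because $\Sigma$ is reduced. We must exclude nonzero maps $B\to\mathcal N$. Such a map has nonzero composite to $N$, since $\deg B\ge0>\deg K$. Hence $B=N(-E)$ for an effective divisor $E$, the class $\epsilon$ annihilates $H^0(N^2(-E))$, and there is a nonzero $a\in H^0(N^2(-2E))$.

Divide the variety of all such pairs $(a,E)$ into finitely many smooth strata, invariant under scaling of $a$, on which the quasi-finite map $(a,E)\mapsto a\in H^0(N^2)$ is an immersion. Consider a stratum of dimension $m$. Every derivative of $a$ along it vanishes on $E$, so $h^0(N^2(-E))\ge m$. The divisor $E$ moves in a family of dimension at most $m-1$. So the classes $\epsilon$ arising from this stratum have codimension at least one. ∎

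We can now read off the polar degrees. Call a class $\gamma$ *obstructive for $\beta$* if $\beta=k\gamma$ with $k\ge3$ and $|\gamma|$ contains an integral curve of geometric genus at least two.

**Theorem 2.4.** *Let $S$ be a Del Pezzo surface of degree at least three, and let $\beta$ be an effective class. If no class is obstructive for $\beta$, then for all $i\ge0$*
$$\sum_{g\ge0}N_{g,\beta}(i)\,u^{2g-2}=\sum_{k\gamma=\beta}\ \sum_{h\ge0}k^i\,\mu_i(V_{\gamma,h})\,C_{k,h}(u).\tag{2.2}$$
*These identities determine all polar degrees of every $V_{\beta,h}$.*

*For arbitrary $\beta$, formula (2.2) holds modulo $u^6$, and it determines all polar degrees for $h\le3$. It also holds exactly whenever $i>\dim|\gamma|$ for all obstructive $\gamma$.*

*Proof.* Let $\mathbb C^*$ scale the fibers of $T^*\mathbb P$, with equivariant parameter $\hbar$. The section defining $Z$ is equivariant if $R$ has weight one. So the equivariant class of the cycle $\Gamma_g$ in $A_*(\mathbb P)_{\mathbb Q}[\hbar]$ is
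$$\sum_i\hbar^i\,\kappa_*\big(c_{r-i}(R)\cap[M]^{\rm vir}\big)=\sum_iN_{g,\beta}(i)\,\hbar^i\,[\mathbb P^i].$$
Apply the same argument to the surjection $T^*\mathbb P\to\widehat T^\vee$ on a Nash blow up. It shows that $\operatorname{Con}(kV)$ has class $\sum_i k^i\mu_i(V)\hbar^i[\mathbb P^i]$.

Propositions 2.1–2.3 now give (2.2), except possibly for the coefficients of the terms with $k\ge3$ and $h\ge2$. Those terms come from obstructive classes. They vanish if $i>\dim|\gamma|$. They also vanish if $g\le3$, because a cover has $g-1\ge k(h-1)$.

Since $C_{1,h}=u^{2h-2}+\cdots$, we can solve for $\mu_i(V_{\beta,h})$ by induction on $\beta$ and $h$. Formula (1.1) then gives the polar degrees. ∎

**Remark 2.5.** For $S=\mathbb P^2$, there is no obstructive class exactly when the degree is at most $11$, a prime, or twice a prime. Rigidity cannot remove the hypothesis: no bundle of rank two and degree four on a curve of genus three is $3$-rigid [BP1]. Proposition 2.1 still applies in that case, but we do not know the multiplicities.

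For $i=0$, the theorem interprets the Gopakumar–Vafa invariants of the total space of $K$ as weighted Euler characteristics:
$$n_{h,\beta}=(-1)^{-K.\beta+h-1}\,\chi\big(V_{\beta,h},\operatorname{Eu}_{V_{\beta,h}}\big).$$
This holds for every $\beta$ when $h=0$, and for every $h$ when $\beta$ is primitive. It is a precise form of the picture proposed by Katz, Klemm and Vafa [KKV].

**Example 2.6.** Consider rational plane curves. Here (2.2) reads
$$N_{0,d}(i)=\sum_{k\mid d}k^{i-3}\mu_i(V_{d/k,0}).$$
Put $\Phi=\sum N_{0,d}(i)\,e^{dt}y^i/i!$ and let $\ell$ be the class of a line. With the equivariant parameter set to $1$, the pairing is $\int ab/(1-3\ell)$. The quantum product is
$$\begin{aligned}\ell*\ell&=\ell^2+(\Phi_{ttt}\,\ell+\Phi_{tty})(1-3\ell),\\ \ell*\ell^2&=(\Phi_{tty}\,\ell+\Phi_{tyy})(1-3\ell),\\ \ell^2*\ell^2&=(\Phi_{tyy}\,\ell+\Phi_{yyy})(1-3\ell).\end{aligned}$$
Associativity gives an extension of Kontsevich's recursion,
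$$\Phi_{yyy}(1-3\Phi_{ttt})=\Phi_{tty}^2-\Phi_{ttt}\Phi_{tyy}-3\Phi_{tty}\Phi_{tyy}.\tag{2.3}$$
It computes $N_{0,d}(i)$ for $i\ge3$ from lower degrees.

The values for $i\le2$ come from Givental's mirror theorem [Gi]. It identifies the small $J$-function with
$$\sum_{d\ge0}q^{d+\ell/z}\,\frac{\prod_{m=0}^{3d-1}(1-3\ell-mz)}{\prod_{m=1}^d(\ell+mz)^3}.$$
The change of variables is $e^t=q+O(q^2)$ with $q\,dt/dq=I:=\sum(-q)^d(3d)!/d!^3$, together with a shift by $(\log q-t)/3$ in the direction of the unit. As $z\to0$, the differential equation of this series shows that the operator $x=(1-3\ell)*$ satisfies $(1-Ix)^3=27q(Ix)^3$.

Put $Y=1/((1+27q)I^3)$ and compare with the characteristic polynomial of $x$. At $y=0$ we find
$$1-3\Phi_{ttt}=Y,\qquad 2+Y+18\Phi_{tty}=3YI^2,\qquad 2Y+(1+9\Phi_{tty})^2+27Y\Phi_{tyy}=3YI.$$
This gives the following values for $V_{d,0}$.

| $d$ | 1 | 2 | 3 | 4 | 5 | 6 |
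|---|---|---|---|---|---|---|
| $\mu_0$ | 3 | −6 | 27 | −192 | 1695 | −17064 |
| $\mu_1$ | −3 | 15 | −117 | 1212 | −14295 | 182232 |
| $\mu_2$ | 1 | −20 | 315 | −5104 | 84085 | −1400472 |

From (2.3) and (1.1) we get $\delta_5(V_{4,0})=112$ and $\delta_2(V_{5,0})=140$. These two duals are secant varieties of Veronese surfaces, and the numbers agree with [ES].

The first dual that is a hypersurface occurs for $d=6$. There $\mu_3,\dots,\mu_{17}$ are
$$\begin{gathered}8305254,\ -39313332,\ 151252218,\ -477540144,\ 1242456984,\\ -2664368448,\ 4693795776,\ -6747147072,\ 7827739992,\ -7210214352,\\ 5145664104,\ -2740520304,\ 1024213896,\ -239403168,\ 26312976.\end{gathered}$$
The last entry is Kontsevich's count of rational sextics. We obtain
$$\deg V_{6,0}^*=\sum_{i=0}^{17}(i+1)\mu_i=720 .$$

### 2.2 The real picture

Let $X\subset\mathbb P^{27}$ be the sextic Veronese surface. The cone over $\operatorname{conv}X$ is the moment cone, dual to the cone of nonnegative ternary sextics. We use [BHORS, Theorem 2]: the extreme nonnegative sextics that are not sums of squares have Zariski closure $V_{6,0}$.

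A boundary point $x$ of $\operatorname{conv}X$ is annihilated by an extreme nonnegative sextic $F$. There are two cases.

**(A): $F$ is a square.** Then the $10\times10$ catalecticant matrix of $x$ is singular. Conversely, let $G$ be a smooth real cubic. The face supported by $G^2$ spans the annihilator of all multiples of $G$. As $G$ varies, these spaces are Zariski dense in the catalecticant hypersurface. This hypersurface, which is irreducible of degree $10$, is therefore a component of the algebraic boundary.

**(B): $F$ is not a sum of squares.** A nonnegative sextic that factors over $\mathbb C$ is either a product of nonnegative forms of lower degree or of the form $G\overline G$. By Hilbert's theorem it is then a sum of squares. So $F$ is irreducible, and it defines a rational curve $D$.

By Proposition 1.1(a), $x$ lies in $\mathbb P(\Lambda_D)\cong\mathbb P^9$. Over a dense open subset of the $17$-dimensional variety $V_{6,0}$ these spaces sweep out a dense subset of $V_{6,0}^*$. The remaining integral rational sextics contribute a set of dimension at most $25$.

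Conversely, Robinson's sextic is nonnegative, is not a sum of squares, and has ten real zeros. These are nodes, and they are its only singularities. So Proposition 1.1(b) applies to $V_{6,0}$. Together with Example 2.6, this proves the following.

**Theorem 2.7.** *The algebraic boundary of the convex hull of the sextic Veronese surface has degree $730$. Its irreducible components are the catalecticant hypersurface, of degree $10$, and the dual of the Severi variety of rational sextics, of degree $720$.*

The second hypersurface is also a component of the real rank boundary of ternary sextics [MMSV].

## 3. General projections

Now $S$ is arbitrary. Let $g$ be the arithmetic genus of the curves in $\mathbb P$, and let $\delta(D)$ be the total delta invariant of a reduced curve $D$. We call $W$ *regular* if two conditions hold:

1. Every $D\in\mathbb P$ is reduced, and its conductor imposes $\delta(D)$ independent conditions on $W$.
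2. For each $k$, the curves with $\delta(D)\ge k$ that are not $k$-nodal have codimension greater than $k$.

For regular $W$, the variety $X^{[k]}$ is the closure of the locus of $k$-nodal curves. Indeed, every component of the locus of curves with $k$ singular points has codimension at most $k$. Moreover, $\bigcup_D\Lambda_D$ has dimension $n$, and its $n$-dimensional components are those of the varieties $\operatorname{Con}(X^{[k]})$, where $X^{[0]}=\mathbb P$.

If $L$ is $n$-very ample, then a general $W$ is regular. By [KST, Proposition 2.1], for $k\le n$ a general $\mathbb P^k\subset|L|$ contains only reduced curves, each of them $k$-nodal or with $\delta<k$. This gives reducedness and condition 2.

For independence, let $m=\dim|L|$. A conductor of length at most $n$ imposes independent conditions on $H^0(L)$. So the pairs $(D,x)\in|L|\times|L|^*$ with $\delta(D)\le n$ and $x$ annihilating the adjoints of $D$ form a set of dimension at most $m-1$. Condition 1 can fail only if $D\in W\subset x^\perp$ for such a pair. Each pair imposes $m$ conditions on $W$, so a general $W$ avoids all of them.

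### 3.1 The complex picture

The next statement is essentially due to Shende and Migliorini–Shende [Sh, MS]. We include the argument under our hypotheses. Put $Q=q/(1-q)^2$.

**Proposition 3.1.** *If $W$ is regular, then the relative Hilbert schemes $\mathcal H_j\to\mathbb P$ of $j$ points on the curves have smooth total space of dimension $n+j$. For every $D\in\mathbb P$,*
$$\sum_j\chi(\operatorname{Hilb}^jD)\,q^j=(1-q)^{2g-2}\sum_k\operatorname{Eu}_{X^{[k]}}(D)\,Q^k.\tag{3.1}$$

*Proof.* Let $L_j$ be the tautological bundle of rank $j$ on $\operatorname{Hilb}^jS$. Then $\mathcal H_j$ is the zero locus of a section of $L_j(H)$ on $\mathbb P\times\operatorname{Hilb}^jS$. At a pair $Y\subset D=\{F=0\}$, its derivative is
$$W/\langle F\rangle\ \oplus\ \operatorname{Hom}(I_Y,\mathcal O_Y)\longrightarrow H^0(L|_Y).$$

By Hilbert–Burch, $F$ is locally the determinant of a matrix presenting $I_Y/(F)$. The image of the second summand is generated by the submaximal minors of this matrix. The ideal of these minors contains the conductor [FGS, Section C]. By condition 1 the derivative is therefore onto, and $\mathcal H_j$ is smooth. We also see that every adjoint of $D$ lifts to a tangent vector of $\mathcal H_j$.

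The characteristic cycle of the function $D\mapsto\chi(\operatorname{Hilb}^jD)$ is supported on covectors that annihilate the image of some tangent space of $\mathcal H_j$ [MS, Section 2]. So it is supported in $\bigcup_D\Lambda_D$. Hence this function is a linear combination of the Euler obstructions of the components of the $X^{[k]}$. Such a combination is determined by its values at general points of these components. It therefore suffices to check (3.1) for a nodal curve.

Let $D$ have $\delta$ nodes. Near $D$, the variety $X^{[k]}$ is a union of $\binom\delta k$ smooth branches, so its Euler obstruction is $\binom\delta k$. On the left of (3.1), the smooth locus of $D$ contributes $(1-q)^{2g-2}$. Each node contributes the factor $1+\sum_{j\ge1}jq^j=1+Q$. Both sides equal $(1-q)^{2g-2}(1+Q)^\delta$. ∎

Let $\lambda_1,\dots,\lambda_j$ be the Chern roots of $L_j$. Define a power series in $w$ and $Q$ by
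$$\mathsf Z=(1-q)^{2-2g}\sum_{j\ge0}q^j\int_{\operatorname{Hilb}^jS}c(T_{\operatorname{Hilb}^jS})\prod_{a=1}^j\frac{w+(1-w)\lambda_a}{1+(1-w)\lambda_a}.$$

**Theorem 3.2.** *Let $W$ be regular of dimension $n+1$, for instance a general subspace of sections of an $n$-very ample line bundle. Then the hypersurface components of $(X^{[k]})^*$ have total degree*
$$(-1)^{n-k}\,[w^nQ^k]\,\mathsf Z .$$
*Moreover, $\mathsf Z=A_1^{L^2}A_2^{L.K}A_3^{K^2}A_4^{c_2(S)}$ for four series $A_i(w,Q)$ that do not depend on $S$ or $L$.*

*Proof.* Apply $\int c_*(\,\cdot\,)/(1+H)^2$ to (3.1). By (1.2), the function $\operatorname{Eu}_{X^{[k]}}$ gives $(-1)^{n-k}\delta_0(X^{[k]})$. Since $c_*$ commutes with proper pushforward, the coefficient of $q^j$ on the left gives
$$\int_{\mathcal H_j}\frac{c(T_{\mathcal H_j})}{(1+H)^2}=[H^n]\,(1+H)^{n-1}\int_{\operatorname{Hilb}^jS}c(T_{\operatorname{Hilb}^jS})\prod_a\frac{H+\lambda_a}{1+H+\lambda_a}.\tag{3.2}$$
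Substitute $H=w/(1-w)$. For every power series $G$ we have $[H^n](1+H)^{n-1}G=[w^n]G$. This gives the formula. The factorization is the multiplicativity theorem [EGL, Theorem 4.2]. ∎

**Example 3.3.** The coefficient of $Q$ in $\mathsf Z$ is
$$(3L^2+2L.K+c_2)\,w-(3L^2+L.K)\,w^2+L^2\,w^3 .$$
It records the class of the surface, the degree of the branch curve of a projection to the plane, and the degree. In general the coefficient of $Q^k$ runs from the number of $k$-nodal curves, at $w^k$, to the degree of the $k$-th secant variety, at $w^{3k}$.

### 3.2 The real picture

Let $W$ be real and regular. By Proposition 1.1(a) and the description of $\bigcup_D\Lambda_D$, every component of $\partial_a(\operatorname{conv}X)$ is a component of some $(X^{[k]})^*$. This dual lies in the $k$-th secant variety, so it can be a hypersurface only if $3k\ge n$. We show that no such $k$ can be discarded in general.

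Let $L=A^2$, where $A$ is a sufficiently high power of a real ample line bundle. Choose distinct points $p_1,\dots,p_n\in S(\mathbb R)$. For $0\le k\le n$, sum the squares of a real basis of the sections of $A$ that vanish at $p_1,\dots,p_k$. The result is a nonnegative section $F_k$ of $L$ with exactly these real zeros, all nondegenerate. By Bertini's theorem, a small perturbation among the sections singular at these points makes $F_k$ a $k$-nodal curve.

The matrix $(F_{j-1}(p_i))_{i,j\le k}$ is triangular and invertible. So $W_0=\langle F_0,\dots,F_n\rangle$ meets the $k$-nodal locus transversally at $F_k$. Every real $W$ near $W_0$ therefore contains, for each $k$, a section as in Proposition 1.1(b). We take such a $W$ in general position.

The $k$-nodal locus in $|L|$ is irreducible, since it is dominated by a projective bundle over the configuration space of $k$ points. By Bertini's theorem, $X^{[k]}$ is irreducible for $k<n$. By Terracini's lemma, the dual of the $k$-nodal locus in $|L|$ is the secant variety, of dimension $3k-1$. A general hyperplane section lowers the dual defect by one until it reaches zero [HK]. So $(X^{[k]})^*$ is a hypersurface whenever $3k\ge n$. We conclude:

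**Theorem 3.4.** *Let $S$ be a real surface with $S(\mathbb R)\ne\emptyset$, let $n\ge3$, and let $L=A^2$ be as above. There is a nonempty open set of real projections $X\subset\mathbb R^n$ for which $\partial_a(\operatorname{conv}X)$ consists of some of the hyperplanes in $(X^{[n]})^*$, at least one, together with all of*
$$(X^{[k]})^*,\qquad n/3\le k<n .$$
*These hypersurfaces are irreducible, and Theorem 3.2 gives their degrees.*

## 4. K3

Let $X\subset\mathbb P^g$ be a very general primitively polarized K3 surface of genus $g\ge3$, and let $W=H^0(L)$.

### 4.1 The complex picture

Every $D\in|L|$ is integral, and $L|_D=\omega_D$. The adjoints restrict onto $H^0(\omega_{\widetilde D})$, which has codimension $\delta(D)$ in $H^0(\omega_D)$. Each component of the locus of curves of geometric genus $h$ has dimension $h$. Its general member is nodal, by Chen [Ch, Corollary 1.2]. So $W$ is regular.

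The spaces $\mathcal H_j$ are moduli spaces of stable pairs. Written in terms of the tangent bundle, [MPT, Theorem 6] states that
$$\sum_{g,j}q^{j+1-g}\,t^{g}\int_{\mathcal H_j}c(T_{\mathcal H_j})\,H^i=\frac{Q\,P^i}{\prod_{m\ge1}(1-t^m)^{20}(1-qt^m)^2(1-q^{-1}t^m)^2},\tag{4.1}$$
where $P=\sum_{m,d\ge1}m\,t^{md}(q^d-2+q^{-d})$.

Put $z=-1/Q$ and
$$\vartheta=\prod_{m\ge1}\Big(1+\frac{z\,t^m}{(1-t^m)^2}\Big).$$
Since $(1-qt^m)(1-q^{-1}t^m)=(1-t^m)^2+zt^m$, the denominator in (4.1) is $\vartheta^2\prod(1-t^m)^{24}$. Also $P=-t\,\partial_t\vartheta/\vartheta$.

Replacing $H^i$ by $(1+H)^{-2}$ in (4.1) replaces $P^i$ by $(1+P)^{-2}$. By (3.1) and (1.2), the coefficient of $t^g$ on the left becomes $Q\sum_k\delta_0(X^{[k]})z^{g-k}$. Dividing by $Q$ gives the result.

**Theorem 4.1.** *For a very general K3 surface $X\subset\mathbb P^g$ of genus $g$, the total degree of the hypersurface components of $(X^{[k]})^*$ is the coefficient of $t^gz^{g-k}$ in*
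$$\frac{1}{(\vartheta-t\,\partial_t\vartheta)^2}\ \prod_{m\ge1}\frac1{(1-t^m)^{24}} .$$

**Example 4.2.** At $z=0$ this is the Yau–Zaslow formula. Up to order $t^6$,
$$\begin{aligned}(\vartheta-t\,\partial_t\vartheta)^{-2}=1&+z\,(6t^2+16t^3+42t^4+48t^5+120t^6)\\&+z^2(4t^3+45t^4+216t^5+720t^6)\\&+z^3(36t^5+376t^6)+12z^4t^6 .\end{aligned}$$
This gives Table 1. The first row recovers the quartic surface, its classical bitangent developable of degree $160$, and its $3200$ tritangent planes.

### 4.2 The real picture

Suppose that $X$ is also real, with a nonempty real locus that is compact in an affine chart. As in Section 3.2, the algebraic boundary of $\operatorname{conv}X$ is a union of components of the hypersurfaces in Theorem 4.1. For $g=4$ we obtain the degrees left open in [MRS].

**Corollary 4.3.** *Let $X\subset\mathbb R^4$ be a very general sextic K3 surface with nonempty compact real locus. Then $\partial_a(\operatorname{conv}X)$ is contained in the union of a hypersurface of degree $141$ swept out by lines, a hypersurface of degree $2370$ swept out by planes, and $25650$ hyperplanes.*

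## References

[BHORS] G. Blekherman, J. Hauenstein, J. C. Ottem, K. Ranestad, B. Sturmfels, *Algebraic boundaries of Hilbert's SOS cones*, Compos. Math. 148 (2012).

[BP1] J. Bryan, R. Pandharipande, *On the rigidity of stable maps to Calabi–Yau threefolds*, Geom. Topol. Monogr. 8 (2006).

[BP2] J. Bryan, R. Pandharipande, *The local Gromov–Witten theory of curves*, J. Amer. Math. Soc. 21 (2008).

[CH] L. Caporaso, J. Harris, *Counting plane curves of any genus*, Invent. Math. 131 (1998).

[Ch] X. Chen, *Nodal curves on K3 surfaces*, arXiv:1611.07423.

[DS] T. Dedieu, E. Sernesi, *Equigeneric and equisingular families of curves on surfaces*, Publ. Mat. 61 (2017).

[EGL] G. Ellingsrud, L. Göttsche, M. Lehn, *On the cobordism class of the Hilbert scheme of a surface*, J. Algebraic Geom. 10 (2001).

[ES] G. Ellingsrud, S. A. Strømme, *Bott's formula and enumerative geometry*, J. Amer. Math. Soc. 9 (1996).

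[FGS] B. Fantechi, L. Göttsche, D. van Straten, *Euler number of the compactified Jacobian and multiplicity of rational curves*, J. Algebraic Geom. 8 (1999).

[FP] C. Faber, R. Pandharipande, *Hodge integrals and Gromov–Witten theory*, Invent. Math. 139 (2000).

[Gi] A. Givental, *Elliptic Gromov–Witten invariants and the generalized mirror conjecture*, in Integrable Systems and Algebraic Geometry, World Scientific, 1998.

[GP] T. Graber, R. Pandharipande, *Localization of virtual classes*, Invent. Math. 135 (1999).

[HK] A. Hefez, S. Kleiman, *Notes on the duality of projective varieties*, in Geometry Today, Birkhäuser, 1985.

[KKV] S. Katz, A. Klemm, C. Vafa, *M-theory, topological strings and spinning black holes*, Adv. Theor. Math. Phys. 3 (1999).

[KM] F. Knudsen, D. Mumford, *The projectivity of the moduli space of stable curves I*, Math. Scand. 39 (1976).

[KST] M. Kool, V. Shende, R. P. Thomas, *A short proof of the Göttsche conjecture*, Geom. Topol. 15 (2011).

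[KT] M. Kool, R. P. Thomas, *Reduced classes and curve counting on surfaces I: theory*, arXiv:1112.3069.

[Mac] R. MacPherson, *Chern classes for singular algebraic varieties*, Ann. of Math. 100 (1974).

[Man] C. Manolache, *Virtual pull-backs*, J. Algebraic Geom. 21 (2012).

[MMSV] M. Michałek, H. Moon, B. Sturmfels, E. Ventura, *Real rank geometry of ternary forms*, Ann. Mat. Pura Appl. 196 (2017).

[MOP] A. Marian, D. Oprea, R. Pandharipande, *The combinatorics of Lehn's conjecture*, J. Math. Soc. Japan 71 (2019).

[MPT] D. Maulik, R. Pandharipande, R. P. Thomas, *Curves on K3 surfaces and modular forms*, J. Topol. 3 (2010).

[MRS] C. Meroni, K. Ranestad, R. Sinn, *Convex hulls of surfaces in fourspace*, arXiv:2209.01151.

[MS] L. Migliorini, V. Shende, *Higher discriminants and the topology of algebraic maps*, arXiv:1307.4059.

[Pa] R. Pandharipande, *Hodge integrals and degenerate contributions*, Comm. Math. Phys. 208 (1999).

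[Pi] R. Piene, *Cycles polaires et classes de Chern pour les variétés projectives singulières*, Travaux en Cours 37, Hermann, 1988.

[RS] K. Ranestad, B. Sturmfels, *The convex hull of a variety*, arXiv:1004.3018.

[Sh] V. Shende, *Hilbert schemes of points on a locally planar curve and the Severi strata of its versal deformation*, Compos. Math. 148 (2012).

[Sie] B. Siebert, *Virtual fundamental classes, global normal cones and Fulton's canonical classes*, in Frobenius Manifolds, Vieweg, 2004.

[Sin] R. Sinn, *Algebraic boundaries of convex semi-algebraic sets*, arXiv:1405.7822.
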